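# Smoothness, scale invariance, and a cubic law for critical depth in deep networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A deep network is scale invariant when it preserves both the signal variance and the gradient norm for inputs of any magnitude. `ReLU` has this property, and a statistical mixture of `Tanh` and `Swish` has been proposed as a smooth substitute. We determine how close any mixture of smooth activations can come at infinite width. A monotonicity formula rules out exact scale invariance for smooth nonlinear neurons. For nonlinearity $\mathcal N$ and mean-square curvature $\mathcal C$, the error per layer is at least of order $\mathcal N^4/\mathcal C^3$, and we find the sharp asymptotic constant. Mixtures of activations that vanish at the origin, including `Tanh`/`Swish`, cannot do better than order $\mathcal N^2/\mathcal C$. A mixture of `Swish` and `Softplus` at the fraction $p_c=18/(\pi^2+12)$ attains the cubic law. At fixed nonlinearity, this raises the depth of scale-invariant propagation from order $\mathcal C$ to order $\mathcal C^3$, which is the largest possible order.

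## I. Introduction

Training a deep network requires that neither signals nor gradients change much in size from layer to layer. At infinite width, both are governed by deterministic recursions, and the network is critical when both are preserved [1–3]. `ReLU` is critical at every input variance at once, but its kink is an obstacle whenever higher derivatives are needed.

Smooth activations are usually made critical at one variance [3–5]. An attracting critical point of this kind can be maintained indefinitely, but it erases the magnitude of the input. Activation-design and kernel-shaping methods reach large depth by making each layer almost linear [6–8]. Recent work has computed the finite-width shift of the critical point [9] and the growth of higher input derivatives there [10]. Optimal activations have been derived for random-feature regression [11], and optimal smoothings of `ReLU` for uniform approximation [12]. These optimizations do not concern propagation across a range of input scales.

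The closest work is that of Lesser and Chowdhury [13], who let each neuron draw its activation at random. The recursions are then linear in the mixing fraction $p$. For `Tanh` and `Swish`, they cancel the leading small-variance correction to the variance map at $p=32/35$ and obtain approximate scale invariance with smooth neurons. We adopt their ensemble and their strategy of cancelling competing corrections.

Here we find the best scale invariance that this ensemble allows, over all activation distributions and all weight and bias variances. There are four results.

1. Unless its activations are positively homogeneous, a network has at most one positive critical variance.
2. Inputs of different magnitudes remain critical for at most order $\mathcal C^3/\mathcal N^4$ layers. If the activations vanish at the origin, the limit is order $\mathcal C/\mathcal N^2$.
3. Replacing `Tanh` by `Softplus`, which has no critical point by itself [3], attains the cubic law at an explicit mixing fraction.
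4. The least error per layer is asymptotic to $c_*\mathcal N^4/\mathcal C^3$, where $c_*\approx0.025$ is given by Gamma functions.

Section II derives the monotonicity formula and the bounds. Section III solves the `Swish`/`Softplus` mixture, and Sec. IV finds the sharp constant. Section V discusses the scope of the results, and the appendices contain the longer proofs. All results are analytical.

## II. Theoretical framework

We first define the quantities being traded against each other. We then relate the error in scale invariance to the failure of homogeneity, and bound the latter by the curvature.

### A. Mean-field dynamics and scale invariance

Each neuron independently draws an activation $\sigma$ from an arbitrary distribution. We write $\mathbb E$ for the average over $\sigma$, and $\langle\cdot\rangle_K$ for the joint average over $\sigma$ and a centered Gaussian $z$ of variance $K$. We assume that $\sigma$ is locally absolutely continuous and that $\langle\sigma^2+\sigma'^2\rangle_K<\infty$ for all $K>0$.

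With weight variance $C_W>0$ and bias variance $C_b\ge0$, the variance map and perpendicular susceptibility are [3,13]

$$
K^{(l+1)}=F(K^{(l)}),\qquad F(K)=C_W\langle\sigma^2\rangle_K+C_b,\qquad \chi_\perp(K)=C_W\langle\sigma'^2\rangle_K. \tag{1}
$$

The parallel susceptibility is $\chi_\parallel=F'$. The mean-square gradient gain over $l$ layers is $J_l=\prod_{j<l}\chi_\perp(K^{(j)})$.

We measure the error per layer by

$$
\delta(K)=\Big|\frac{F(K)}K-1\Big|+|\chi_\perp(K)-1|,\qquad 
\varepsilon(K)=\sup_{K\le K'\le4K}\delta(K'). \tag{2}
$$

A variance is *critical* if $\delta=0$ there. The quantity $\varepsilon$ tests inputs whose norms differ by at most a factor of two.

A linear network can have $\varepsilon=0$, so a meaningful bound must also involve the nonlinearity. We define

$$
\mathcal N(K)=C_W\,\mathbb E\,\mathrm{Var}_z[\sigma'(z)],\qquad 
\mathcal C(K)=K C_W\langle\sigma''^2\rangle_K. \tag{3}
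$$

The nonlinearity $\mathcal N$ vanishes only for affine neurons and equals $1/2$ for critical `ReLU`. The curvature $\mathcal C$ is the standard dimensionless coefficient that drives the growth of second derivatives [1,4,10]. It is infinite if $\sigma'$ is not locally absolutely continuous. Bounds involving these quantities assume $\mathcal N>0$ and $\mathcal C<\infty$.

### B. A monotonicity formula

Introduce

$$
\Delta=\chi_\perp-\frac FK,\qquad G=\Delta+\frac{C_b}K,\qquad 
H=\frac{C_W}K\big\langle(z\sigma'-\sigma)^2\big\rangle_K. \tag{4}
$$

The gap $\Delta$ compares gradient growth with variance growth, and $|\Delta|\le\delta$. The combination $z\sigma'-\sigma$ measures the failure of homogeneity. It also appears in the balance laws of training [14].

Differentiating the Gaussian density and integrating by parts give

$$
\langle z^2f\rangle_K=K\langle f\rangle_K+2K^2\partial_K\langle f\rangle_K,\qquad 
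\langle zf'\rangle_K=2K\partial_K\langle f\rangle_K .
$$

Apply these to $(z\sigma'-\sigma)^2=z^2\sigma'^2-z(\sigma^2)'+\sigma^2$. The result is

$$
KH=K\chi_\perp+2K^2\chi_\perp'-2KF'+F-C_b=K(\Delta+2K\Delta')-C_b .
$$

In terms of $s=\sqrt K$, this reads

$$
\frac{d}{ds}\big[s\,\Delta(s^2)\big]=\frac{C_b}{s^2}+H(s^2)\ \ge\ 0. \tag{5}
$$

Equation (5) has the same structure as Weiss's monotonicity formula for free boundaries [15].

Suppose that two positive variances are critical. Then the right side of Eq. (5) vanishes between them, so $C_b=0$ and $(\sigma/z)'=0$ on each half-line, almost surely. Almost every activation is therefore linear on each half-line. If it is also differentiable at zero, it is linear. **A smooth nonlinear mixture has at most one positive critical variance.**

The formula is also quantitative. The function

$$
K^{3/2}H(K)=\frac{C_W}{\sqrt{2\pi}}\,\mathbb E\int(z\sigma'-\sigma)^2e^{-z^2/2K}\,dz
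$$

is nondecreasing. For $\sqrt K\le s_1<s_2$, integrating Eq. (5) therefore gives

$$
s_2\Delta(s_2^2)-s_1\Delta(s_1^2)\ \ge\ C_b\Big(\frac1{s_1}-\frac1{s_2}\Big)+\frac{K^{3/2}H(K)}2\Big(\frac1{s_1^2}-\frac1{s_2^2}\Big). \tag{6}
$$

Taking $s_1=\sqrt K$ and $s_2=2\sqrt K$ yields $3\varepsilon\ge C_b/(2K)+3H/8$. Hence

$$
H(K)\le8\,\varepsilon(K),\qquad |G(K)|\le7\,\varepsilon(K). \tag{7}
$$

### C. Nonlinearity, curvature, and the cubic law

Fix $K$ and expand in orthonormal Hermite polynomials of a standard Gaussian $x$:

$$
f(x)=\sqrt{C_W/K}\,\sigma(\sqrt Kx)=\sum_{n\ge0}c_nh_n(x).
$$

The coefficients are random through $\sigma$, and we write $\|c\|^2=\mathbb Ec^2$. The $n$th coefficient of $xf'-f$ is $(n-1)c_n+\sqrt{(n+1)(n+2)}\,c_{n+2}$.

This expression simplifies in terms of the Wallis integrals $w_n=\sqrt{2/\pi}\int_0^{\pi/2}\sin^n\!\phi\,d\phi$. They decrease from $w_0=\sqrt{\pi/2}$ and satisfy $w_{n+2}=w_n(n+1)/(n+2)$ and $w_nw_{n+1}=1/(n+1)$. Consequently,

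$$
\frac1{\sqrt{n+1}}\le w_n\le\frac1{\sqrt n},\qquad 
\frac{w_n}{n+2}=w_n-w_{n+2},\qquad 
\sum_{n\ \rm even}\frac{w_n}{n+1}=\Big(\frac\pi2\Big)^{3/2}<2. \tag{8}
$$

The last sum is $w_0$ times the series for $\arcsin1$. The corresponding odd sum is smaller, term by term.

Define $q_n$ by $\sqrt{(n+1)(n+2)}\,c_{n+2}=(-1)^{\lfloor n/2\rfloor}\sqrt{w_n}\,q_n$. Parseval's identity gives

$$
\begin{aligned}
\mathcal C&=\sum_{n\ge0}w_n\|q_n\|^2,\qquad 
\mathcal N=\sum_{n\ge0}\frac{w_n\|q_n\|^2}{n+1},\qquad 
G=\sum_{n\ge0}\frac{w_n\|q_n\|^2}{n+2}-\|c_0\|^2,\\
H&=\|\sqrt{w_0}\,q_0-c_0\|^2+w_1\|q_1\|^2+\sum_{n\ge0}w_{n+2}\|q_{n+2}-q_n\|^2 .
\end{aligned} \tag{9}
$$

In particular, $\rho\equiv\mathcal C/\mathcal N\ge1$. Small $H$ forces $q_n$ to vary slowly, while finite $\mathcal C$ forces it to decay. We now quantify this competition.

Fix an integer $m\ge1$ and a parity, and let $\mathcal C'$ and $H'$ be that parity's contributions to $\mathcal C$ and $H$. Its $m$ indices below $2m$ all have $w_n\ge(2m)^{-1/2}$. One of them, $j$, therefore satisfies $\|q_j\|^2\le\sqrt{2/m}\,\mathcal C'$. For any other such index $n$, Cauchy–Schwarz gives $\|q_n-q_j\|^2\le m\sqrt{2m}\,H'$. Thus

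$$
\|q_n\|^2\le2\sqrt2\,\big(\mathcal C'/\sqrt m+m^{3/2}H'\big).
$$

The indices $n\ge2m$ contribute at most $\mathcal C/(2m+1)\le\mathcal C/(3\sqrt m)$ to $\mathcal N$. Summing over both parities with Eq. (8), we obtain

$$
\mathcal N\le\frac{6\,\mathcal C}{\sqrt m}+4\sqrt2\,m^{3/2}H .
$$

Choose $m=\lceil64\rho^2\rceil\le65\rho^2$. The first term is then at most $3\mathcal N/4$, and so

$$
H\ge\frac{\mathcal N^4}{12000\,\mathcal C^3},\qquad 
\varepsilon\ge10^{-5}\,\frac{\mathcal N^4}{\mathcal C^3}. \tag{10}
$$

This is the cubic law. It holds for every mixture and every $K$, $C_W$ and $C_b$.

Most activations in use, including `Tanh`, `Swish`, `GELU` and `ELU`, vanish at the origin. For mixtures of these, Appendix A proves a stronger restriction:

$$
\sigma(0)=0\ \text{almost surely}\quad\Longrightarrow\quad 
G\ge\frac{\mathcal N^2}{110\,\mathcal C},\qquad \varepsilon\ge10^{-3}\,\frac{\mathcal N^2}{\mathcal C}. \tag{11}
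$$

We have not optimized the constants in Eqs. (10) and (11).

These bounds limit the depth. Say that the network *transmits* the variance $K^{(0)}$ to depth $L$ if both $K^{(l)}/K^{(0)}$ and $J_l$ stay in $[1/2,2]$ for all $l\le L$. Appendix B shows that transmitting just the two variances $2K$ and $16K$ requires

$$
L\le C\,\frac{\mathcal C(K)^3}{\mathcal N(K)^4},\qquad\text{and}\qquad 
L\le C\,\frac{\mathcal C(K)}{\mathcal N(K)^2}\quad\text{if }\sigma(0)=0, \tag{12}
$$

where $C$ is an absolute constant.

The `Tanh`/`Swish` mixture obeys the second bound for every $p$. At the critical values $p=32/35$, $C_W=35/11$ and $C_b=0$ of Ref. [13], Taylor expansion at small $K$ gives

$$
\frac FK-1\simeq\frac{12}{11}K^2,\qquad \chi_\perp-1\simeq\frac2{11}K,\qquad \mathcal N\simeq\mathcal C\simeq\frac8{11}K .
$$

The cancellation removes the first-order error in the variance but leaves that in the gradient. The accumulated nonlinearity $L\mathcal N$ therefore remains bounded. The next construction makes it arbitrarily large.

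## III. Criticality from competing smoothings: the `Swish`/`Softplus` transition

Equation (11) shows that we need a component with $\sigma(0)\ne0$. We also move the cancellation from small to large variance, where the neurons are strongly nonlinear. Large variance is equivalent to a narrow kink: the activation $\sigma(\beta z)/\beta$ at unit variance behaves as $\sigma$ does at $K=\beta^2$.

### A. Analytical prediction of $p_c$

Set $C_b=0$. Let $u$ and $v$ be the even parts of $C_W\mathbb E\sigma^2-z^2$ and $C_W\mathbb E\sigma'^2-1$, so that $F-K=\langle u\rangle_K$ and $\chi_\perp-1=\langle v\rangle_K$. Suppose that both decay faster than any power, and put

$$
U_0=\int u\,dz,\qquad V_0=\int v\,dz,\qquad V_2=\int z^2v\,dz .
$$

Expanding the Gaussian density gives

$$
\frac FK-1=\frac{U_0}{\sqrt{2\pi}\,K^{3/2}}+O(K^{-5/2}),\qquad 
\chi_\perp-1=\frac{V_0}{\sqrt{2\pi K}}-\frac{V_2}{2\sqrt{2\pi}\,K^{3/2}}+O(K^{-5/2}). \tag{13}
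$$

The whole error of order $K^{-1/2}$ comes from $V_0$, which is linear in the mixing fraction.

Now let each neuron use `Swish`, $z/(1+e^{-z})$, with probability $p$, and `Softplus`, $\ln(1+e^z)$, otherwise. Take $C_W=2$. Write $\varphi=e^z/(1+e^z)^2$ for the logistic density and $\omega=\ln(1+e^{-|z|})$. Both activations satisfy $\sigma'(z)+\sigma'(-z)=1$, so each has $v=-2\sigma'(1-\sigma')$. Direct substitution gives:

| | $u$ | $v$ | $U_0$ | $V_0$ | $V_2$ |
|---|---|---|---|---|---|
| `Swish` | $-2z^2\varphi$ | $-2\varphi-2z\varphi'+2z^2\varphi^2$ | $-2\pi^2/3$ | $(\pi^2-6)/9$ | $7\pi^4/45$ |
| `Softplus` | $2\lvert z\rvert\omega+2\omega^2$ | $-2\varphi$ | $4\zeta(3)$ | $-2$ | $-2\pi^2/3$ |

The integrals follow from $6\varphi^2=\varphi-\varphi''$ and the logistic moments $\int z^2\varphi=\pi^2/3$ and $\int z^4\varphi=7\pi^4/15$. The `Softplus` value of $U_0$ uses $\int_0^\infty z\omega=3\zeta(3)/4$ and $\int_0^\infty\omega^2=\zeta(3)/4$.

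The two values of $V_0$ have opposite signs. For the mixture,

$$
V_0(p)=\frac{2(p-p_c)}{p_c},\qquad p_c=\frac{18}{\pi^2+12}\approx0.823 . \tag{14}
$$

This fraction does not depend on the input variance. Its proximity to the value $0.83$ measured for `Tanh`/`Swish` in Ref. [13] is a coincidence.

### B. Variance propagation and susceptibilities

At $p_c$, the termwise absolute values of the tabulated functions give $\int|u|<6.3$ and $\int z^2|v|<24.5$. Since $V_0=0$, we may replace $e^{-z^2/2K}$ by $e^{-z^2/2K}-1$ in $\langle v\rangle_K$. The latter has modulus at most $z^2/2K$, so

$$
\delta(K)\le8\,K^{-3/2}\qquad\text{for all }K>0 . \tag{15}
$$

More precisely, as $K\to\infty$,

$$
\frac FK-1\simeq-1.82\,K^{-3/2},\qquad 
\chi_\parallel-1\simeq0.91\,K^{-3/2},\qquad 
\chi_\perp-1\simeq-2.26\,K^{-3/2}.
$$

Start from variance $K_0$, and let $L\le K_0^{3/2}/46$. As long as $K^{(l)}\ge K_0/2$, Eq. (15) gives $\delta\le1/(2L)$. Since $(1-1/2L)^L\ge1/2$ and $(1+1/2L)^L<2$, induction shows that **the mixture transmits every input variance $K_0$ to depth $\lfloor K_0^{3/2}/46\rfloor$.** No further tuning to the input is needed.

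Both components have Gaussian mean slope $1/2$, so $\mathcal N=\chi_\perp-1/2\to1/2$. Their second derivatives are square integrable, so

$$
\mathcal C\simeq\sqrt{2K/\pi}\;\mathbb E\int\sigma''^2dz\ \propto\ \sqrt K .
$$

The transmitted depth is therefore of order $\mathcal C^3$, matching the first bound in Eq. (12). At the same nonlinearity and curvature, every mixture with $\sigma(0)=0$ is limited to order $\mathcal C$.

Weaker nonlinearities are covered by dilution. Replacing a fraction $1-\gamma$ of the neurons by $z/\sqrt2$ multiplies $\delta$, $\mathcal N$ and $\mathcal C$ by $\gamma$, and leaves $\varepsilon\mathcal C^3/\mathcal N^4$ unchanged.

### C. The order-to-chaos boundary

The improvement is specific to $p_c$. For any $C_W$ and $C_b$, Eq. (13) gives

$$
G=\frac{C_W}2\Big[\frac{V_0(p)}{\sqrt{2\pi K}}+O(K^{-3/2})\Big].
$$

At large $K$, having $\varepsilon\le1/2$ forces $C_W\ge1/2$. By Eq. (7), the error is therefore at least of order $K^{-1/2}$ whenever $p\ne p_c$, however the initialization is chosen.

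Equation (5) also fixes the global phase diagram, because $\sqrt K\Delta$ increases strictly to a limit proportional to $p-p_c$.

For $p\le p_c$, we have $\Delta<0$ at every variance. Perturbations contract relative to the signal, and no initialization has a positive critical variance.

For $p_c<p<1$ and $C_b=0$, the `Softplus` component makes $\Delta\to-\infty$ as $K\to0$. The gap thus changes sign at exactly one variance $K^\star$, above which perturbations grow relative to the signal. By Eq. (13),

$$
K^\star\simeq\frac{V_2+2U_0}{2V_0}\approx\frac{0.45}{p-p_c}\qquad(p\downarrow p_c).
$$

The fraction $p_c$ is the point at which this boundary moves to infinite variance.

## IV. The optimal smooth mixture

The `Swish`/`Softplus` mixture has the optimal exponent. To find the optimal constant, let $\varepsilon_{\min}(\nu,\kappa)$ be the infimum of $\varepsilon(K)$ over all mixtures and initializations with $\mathcal N(K)\ge\nu$ and $\mathcal C(K)\le\kappa$. Rescaling the activations shows that it does not depend on $K$. We prove that, for each fixed $0<\nu<1$,

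$$
\lim_{\kappa\to\infty}\frac{\kappa^3}{\nu^4}\,\varepsilon_{\min}(\nu,\kappa)
=c_*=\frac{27}8\Big(\frac2\pi\Big)^6\Big(\frac{\mu_*}4\Big)^4\approx0.025, \tag{16}
$$

where

$$
\mu(\theta)=\frac8\pi\,\Gamma\!\big(\tfrac32-\theta\big)\,\Gamma(1+\theta)\sin\pi\theta,\qquad 
\mu_*=\max_{0<\theta<1}\mu(\theta)\approx2.315 .
$$

Two-component mixtures of real-analytic Lipschitz activations approach this limit.

At large curvature, the sums for $\mathcal C$, $H$ and $G$ in Eq. (9) become the functionals

$$
I_0=\int_0^\infty Y^2dk,\qquad 
I_1=\int_0^\infty\frac{Y'^2}{k^2}dk,\qquad 
I_2=\int_0^\infty\frac{Y^2-Y(0)^2}{k^2}dk .
$$

Here we solve the resulting variational problem. Appendices C and D justify the passage to the limit in the two directions.

Let $Y$ be real and locally absolutely continuous on $[0,\infty)$, with $I_0,I_1<\infty$. Cauchy–Schwarz gives

$$
|Y(k)-Y(k')|^2\le\tfrac13I_1|k^3-k'^3|, \tag{17}
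$$

so $I_2$ converges absolutely.

For $0<\theta<1$, set $\lambda=4\theta-1$ and

$$
Y_\theta(k)=e^{-k^2/2}\,\frac{\Psi(-\theta,-\frac12,k^2)}{\Psi(-\theta,-\frac12,0)}
=\frac2{\sqrt\pi}\,e^{-k^2/2}\int_0^\infty e^{-y}y^{1/2-\theta}(y+k^2)^\theta\,dy>0,
$$

where $\Psi$ is Tricomi's confluent hypergeometric function. Kummer's equation becomes $(Y_\theta'/k^2)'=(1-\lambda/k^2)Y_\theta$. The connection formula [16, Eq. 13.2.42] gives the convergent expansion

$$
Y_\theta=1+\frac\lambda2k^2+\frac{8\,\Gamma(\frac32-\theta)}{3\,\Gamma(-\theta)}k^3+\cdots
=1+\frac\lambda2k^2-\frac{\mu(\theta)}3k^3+\cdots .
$$

We now use the standard ground-state substitution. The function $P=-Y_\theta'/(k^2Y_\theta)$ satisfies $P'=k^2P^2-1+\lambda/k^2$. It equals $-\lambda/k+\mu(\theta)+O(k)$ near zero and tends to zero at infinity. For every $Y$,

$$
\frac{Y'^2}{k^2}+Y^2-\frac{\lambda Y^2}{k^2}=\Big(\frac{Y'}k+kPY\Big)^2-(PY^2)'.
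$$

Add $\lambda Y(0)^2/k^2$ and integrate. The divergent boundary terms at zero cancel by Eq. (17). The boundary term at infinity vanishes along a sequence, since $Y\in L^2$. Thus

$$
I_1+I_0-\lambda I_2\ge\mu(\theta)\,Y(0)^2, \tag{18}
$$

with equality for $Y=Y_\theta$.

The function $\mu$ vanishes at both endpoints, so it has an interior maximizer $\theta_*$. Write $\lambda_*=4\theta_*-1$ and $Y_*=Y_{\theta_*}$. Applying Eq. (18) to $Y(k/a)$ gives

$$
a^{-3}I_1+aI_0-\lambda_*a^{-1}I_2\ge\mu_*Y(0)^2\qquad(a>0). \tag{19}
$$

The minimum of $a^{-3}I_1+aI_0$ over $a$ is $4(I_1I_0^3/27)^{1/4}$. Hence

$$
I_2=0\quad\Longrightarrow\quad I_1I_0^3\ge27\,(\mu_*/4)^4\,Y(0)^8 . \tag{20}
$$

The profile $Y_*$ attains this bound. For $Y=Y_*$, the difference between the two sides of Eq. (18) is nonnegative for all $\theta$ and vanishes at $\theta_*$. Its derivative there is $-4I_2-\mu'(\theta_*)=-4I_2$, so $I_2(Y_*)=0$. Then $I_1+I_0=\mu_*$, which forces equality in Eq. (20).

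## V. Outlook

Smoothness and scale invariance are incompatible for nonlinear neurons, but the error can fall as the inverse cube of the curvature. Activations that vanish at the origin reach at best the inverse first power. The `Swish`/`Softplus` mixture achieves the optimal power using two standard activations and one explicit mixing fraction.

These statements concern the infinite-width recursions at initialization, and the propagation of norms and infinitesimal perturbations. They do not assert that finite angles between inputs are preserved, which also fails for `ReLU`. They do not remove the growth of second derivatives found in Ref. [10]. We make no claim about trained performance.

At width $N$, fluctuations add corrections of order $1/N$ per layer [3,9]. Comparing these with Eq. (15) suggests that curvature of order $N^{1/3}$ suffices to match `ReLU` up to depths proportional to $N$. Proving this in the joint limit of depth and width remains open.

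## Appendix A: Mixtures that vanish at the origin

For even $n$ we have $h_n(0)=(-1)^{n/2}\sqrt{w_n/w_0}$, and odd Hermite polynomials vanish at zero. The series for $f$ converges in the Gaussian Sobolev norm, and hence pointwise. The condition $f(0)=0$ therefore reads

$$
c_0=\sqrt{w_0}\,\bar q,\qquad \bar q=\frac1{w_0}\sum_{n\ \rm even}\frac{w_nq_n}{n+2}.
$$

By Eq. (8), $\bar q$ is a weighted mean. Equation (9) becomes

$$
G=\sum_{n\ \rm even}\frac{w_n\|q_n-\bar q\|^2}{n+2}+\sum_{n\ \rm odd}\frac{w_n\|q_n\|^2}{n+2}.
$$

Let $j\ge1$ be odd. The weights $w_n/(n+2)$ with even $n\ge j-1$ sum to $w_{j-1}\ge j^{-1/2}$. Summing $\|\bar q\|^2\le2\|q_n-\bar q\|^2+2\|q_n\|^2$ against them gives

$$
j^{-1/2}\|\bar q\|^2\le2G+2\mathcal C/j .
$$

Since $1/(n+1)\le2/(n+2)$, it follows that

$$
\mathcal N\le2G+2w_0\|\bar q\|^2\le(2+4w_0\sqrt j)\,G+4w_0\,\mathcal C/\sqrt j .
$$

Choose an odd $j\in[121\rho^2,123\rho^2]$. The last term is below $0.46\,\mathcal N$, and the coefficient of $G$ is below $58\rho$. Thus $G\ge\mathcal N/(110\rho)$, which together with Eq. (7) proves Eq. (11).

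## Appendix B: From error per layer to depth

Suppose that $2K$ and $16K$ are both transmitted to depth $L\ge1$. Their trajectories stay in $[K,4K]$ and $[8K,32K]$, respectively. Along either trajectory, define $R_l=\chi_\perp(K^{(l)})K^{(l)}/K^{(l+1)}$. Then

$$
\prod_{l<L}R_l=J_L\frac{K^{(0)}}{K^{(L)}}\in[\tfrac14,4],\qquad 
\Delta(K^{(l)})=\frac{K^{(l+1)}}{K^{(l)}}(R_l-1),\qquad 
\frac{K^{(l+1)}}{K^{(l)}}\le4 .
$$

Some point $s_1^2$ of the first trajectory has $R_l\ge4^{-1/L}\ge1-2/L$, and so $\Delta(s_1^2)\ge-8/L$. Some point $s_2^2$ of the second has $R_l\le4^{1/L}\le1+3/L$, and so $\Delta(s_2^2)\le12/L$. Equation (6) gives

$$
\frac{84}L\ge\Big(\frac12-\frac1{\sqrt8}\Big)\frac{C_b}K+\frac{H(K)}{16}.
$$

Monotonicity also gives $\Delta(K)\le12\sqrt{32}/L$. Therefore $H(K)\le1344/L$ and $G(K)\le650/L$. The first inequalities in Eqs. (10) and (11) now yield Eq. (12).

## Appendix C: The sharp lower bound

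Consider a sequence of networks with $\mathcal N\ge\nu$, $\mathcal C\le\kappa\to\infty$, and $\varepsilon\kappa^3$ bounded. Other sequences cannot lower the limit in Eq. (16). Put $t=\nu/\kappa$ and divide $f$ by $\sqrt{\mathcal N}$. By Eq. (7), the normalized quantities satisfy

$$
\mathcal N=1,\qquad \mathcal C\le1/t,\qquad H\le8\varepsilon/\nu=O(t^3),\qquad G=O(t^3).
$$

It suffices to prove $\liminf H/t^3\ge8c_*$.

Set $r_n=\|q_n\|$ and $r_{-1}=0$. Define nodes by

$$
k_{-1}=k_0=0,\qquad k_{n+2}^3-k_n^3=3t^3/w_{n+2}.
$$

For $n\ge1$, the node $k_n$ is comparable to $t\sqrt n$. As $n\to\infty$,

$$
k_n\sim t\sqrt n,\qquad k_{n+2}-k_n\sim tw_n, \tag{C1}
$$

and the ratios in both relations are independent of $t$.

For each parity, interpolate the values $Y(k_n)=r_n$ linearly in $k^3$. This gives two functions $Y^{\rm e}$ and $Y^{\rm o}$, with $Y^{\rm e}(0)=r_0\le1$ and $Y^{\rm o}(0)=0$. Write $\bar I_i=I_i(Y^{\rm e})+I_i(Y^{\rm o})$.

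Each interval contributes exactly $w_{n+2}(r_{n+2}-r_n)^2/t^3$ to $\bar I_1$. Equation (9) and the triangle inequality thus give $\bar I_1\le H/t^3$.

Pass to a subsequence along which $H/t^3$ tends to its lower limit. By Eq. (17) and the Arzelà–Ascoli theorem, both functions converge locally uniformly along a further subsequence. Weak lower semicontinuity bounds $\bar I_1$ of the limit by $\liminf H/t^3$. By Eq. (C1), $t\mathcal C$ is a Riemann sum for $\bar I_0$, so the limit has $\bar I_0\le1$.

It remains to identify $\bar I_2$ and $Y^{\rm e}(0)$. Let $D_n=r_n^2-r_0^2$ for even $n$, and $D_n=r_n^2$ for odd $n$. Equations (8) and (9) give

$$
\frac Gt=\frac{w_0r_0^2-\|c_0\|^2}t+\sum_n\frac{w_nD_n}{t(n+2)}. \tag{C2}
$$

The first term is $O(t^{1/2})$, since $\|\sqrt{w_0}\,q_0-c_0\|\le\sqrt H$. We split the sum into three ranges.

* For $k_n\le b\le1$, Eq. (17) gives $|D_n|=O(t^{3/2}n^{3/4})$. These terms total $O(\sqrt b)$ in absolute value.
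* For $k_n\ge\Lambda\ge1$, the bound $\mathcal C\le1/t$ and the telescoping identity in Eq. (8) bound the absolute total by $O(\Lambda^{-2}+\Lambda^{-1})$.
* For $b<k_n<\Lambda$, Eq. (C1) identifies the sum as a convergent Riemann sum for $\bar I_2$ on that interval.

Letting $t\to0$, and then $b\to0$ and $\Lambda\to\infty$, shows that the limit has $\bar I_2=\lim G/t=0$.

The same estimates give $\sum_nw_n|D_n|/(n+1)=O(t)$. Hence $1=\mathcal N=(\pi/2)^{3/2}r_0^2+O(t)$, and the limit has $Y^{\rm e}(0)^2=(2/\pi)^{3/2}$.

Finally, add Eq. (19) for the two limiting functions and minimize over $a$. This gives

$$
\liminf\frac H{t^3}\ge\bar I_1\bar I_0^3\ge27\Big(\frac{\mu_*}4\Big)^4\Big(\frac2\pi\Big)^6=8c_* .
$$

## Appendix D: Attaining the sharp constant

Cut off $Y_*-1$ near zero and $Y_*$ near infinity. Since $Y_*-1=O(k^2)$ and $Y_*'=O(k)$, these changes can have arbitrarily small effects on $I_0$, $I_1$ and $I_2$. Next, add or subtract a small positive bump supported away from zero, which changes $I_2$ at first order.

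This produces even profiles $Y_\pm\in C_c^\infty(\mathbb R)$, equal to one near zero, with $I_2(Y_+)>0>I_2(Y_-)$. Their values of $I_0$ and $I_1$ are as close as desired to those of $Y_*$.

For either profile, let $d$ have Fourier transform $2(1-Y)/k^2$, and set $\psi=|z|+d$. Then $\psi''$ has transform $2Y$, so $\psi$ is even, real analytic and Lipschitz. The function $d$ decays faster than any power, and $z\psi'-\psi$ has transform $2Y'/k$. Plancherel's theorem gives

$$
\int\psi''^2=\frac4\pi I_0,\qquad 
\int(z\psi'-\psi)^2=\frac4\pi I_1,\qquad 
\int(\psi'^2-1)=\int d'^2-4d(0)=\frac4\pi I_2 .
$$

Take $C_W=1$ and $C_b=0$, and mix the activations

$$
\sigma_\pm=\sqrt{1-\nu}\,\big(z+\eta(z)\big)+\sqrt\nu\,\psi_\pm(z),\qquad 
\eta(z)=AW^{-3}z\,e^{-z^2/2W^2},
$$

with probabilities $p$ and $1-p$. Even and odd parts decouple, so

$$
u=(1-\nu)(2z\eta+\eta^2)+\nu(\mathbb E\psi^2-z^2),\qquad 
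v=(1-\nu)(2\eta'+\eta'^2)+\nu(\mathbb E\psi'^2-1).
$$

Choose $p\in(0,1)$ so that $\mathbb EI_2=0$. Since $\int z\eta=\sqrt{2\pi}A$, we can choose $A$ independently of $W$ to cancel the $\psi$ contribution to $U_0$.

As $W\to\infty$, the integrals of $\eta^2$, $\eta'^2$, $\eta''^2$ and $(z\eta'-\eta)^2$ all tend to zero. A vanishingly small adjustment of $p$ therefore makes $V_0=0$ exactly, while

$$
U_0\to0,\qquad 
\tau\equiv\mathbb E\int(z\sigma'-\sigma)^2\to\frac{4\nu}\pi\mathbb EI_1,\qquad 
B\equiv\mathbb E\int\sigma''^2\to\frac{4\nu}\pi\mathbb EI_0 .
$$

Integrating the identity $(z\sigma'-\sigma)^2=z^2\sigma'^2-z(\sigma^2)'+\sigma^2$ also gives $\tau=V_2+2U_0$.

Now fix a large $W$ and let $K\to\infty$. Shift $p$ by $O(1/K)$ so that $V_0=3\tau/(8K)$. For $1\le s\le2$, Eq. (13) gives, uniformly in $s$,

$$
\sqrt{2\pi}\,K^{3/2}\,\delta(s^2K)\le\tau\Big|\frac3{8s}-\frac1{2s^3}\Big|+2|U_0|+o(1)\le\frac\tau8+2|U_0|+o(1).
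$$

Meanwhile, $\mathcal N\to\nu$ and $\mathcal C\sim B\sqrt{K/2\pi}$. Hence

$$
\limsup_{K\to\infty}\varepsilon\,\mathcal C^3\le\frac{(\tau/8+2|U_0|)B^3}{4\pi^2}.
$$

By taking $W$ large and $Y_\pm$ close to $Y_*$, we make the right side arbitrarily close to

$$
\frac{\nu^4}8\Big(\frac2\pi\Big)^6I_1(Y_*)\,I_0(Y_*)^3=c_*\nu^4 .
$$

Starting from a slightly larger value of $\nu$ ensures the constraint $\mathcal N\ge\nu$. Since $\mathcal C$ is continuous in $K$ and diverges, every sufficiently large $\kappa$ occurs. Together with Appendix C, this proves Eq. (16).
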